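\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Res}{\mathcal R}
\newcommand{\ii}{\mathbf i}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Finiteness of Stationary Configurations of the Planar $N$-vortex Problem in a Strain Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For point vortices in a linear background flow, we prove that there are finitely many stationary configurations for every $N$ and all positive vorticities, unless the shape parameter of the flow lies in an explicit finite set. There are then exactly $(N!)^2$ complex solutions. Exceptions do occur: four identical vortices have a continuum of stationary configurations when the streamlines are ellipses with axes in the ratio $\sqrt2$. For four positive vortices and non-circular elliptic streamlines this is the only exception. Circular streamlines correspond to the classical relative equilibria, whose finiteness for positive vorticities we do not settle. In that case we construct continua of $4k+1$ vortices, all but one of them identical.

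\medskip
\noindent{\bf 2020 AMS Subject Classification} 76B47, 70F10, 70F15, 37Nxx.
\end{abstract}

\section{Introduction}

Point vortices have served as a model of planar ideal flow since Helmholtz \cite{Helmholtz}. Let $N\ge2$ vortices have vorticities $\Gamma_n\in\R\setminus\{0\}$ and distinct positions $z_n=x_n+\ii y_n$, and put $z_{jn}=z_n-z_j$. In a steady linear incompressible background flow they move according to
\begin{equation}\label{motion}
\dot z_n=-\ii\,(V_n-\Lambda z_n-\sigma\bar z_n),\qquad V_n=\sum_{j\ne n}\frac{\Gamma_j}{\bar z_{jn}} .
\end{equation}
Here $\Lambda\in\R$ measures the rotation of the background and $\sigma\in\C$ its strain. For $\Lambda>0$, a rotation and a dilation bring the equations for a stationary configuration to the form
\begin{equation}\label{real}
z_n+\tau\bar z_n=V_n,\qquad 1\le n\le N,
\end{equation}
with $\tau\in\R$. The streamlines of the background are the curves $(1+\tau)x^2+(1-\tau)y^2=\mathrm{const}$.

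For $\tau=0$ the solutions of (\ref{real}) are the relative equilibria of the free $N$-vortex problem, reviewed in \cite{Aref}. For general $\tau$ they are the logarithmic version of the planar \emph{balanced configurations} of celestial mechanics, and we use that name. Such configurations describe relative equilibria in $\R^4$ \cite{AC} and clusters of small bodies in the field of larger ones \cite{Moeckel}. Closely related equations govern vortices in an anisotropic trap \cite{MB}.

The basic question is the analogue of Smale's sixth problem \cite{Smale}: \emph{is the number of solutions finite for every $N$ and all positive vorticities?} For $\tau=0$, where solutions are counted up to rotation, it was studied by O'Neil \cite{ONeil87,ONeil07} and by Hampton and Moeckel \cite{HM}. The strongest results known to us are the following. The first adapts the method of Albouy and Kaloshin \cite{AK}.

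\begin{theorem}[Yu \cite{Yu}; Yu and Zhu \cite{YZ}]
Any four nonzero vorticities have finitely many relative equilibria. So do any five vorticities of the same sign, and any five nonzero vorticities outside an algebraic set of codimension two.
\end{theorem}

\begin{theorem}[Xue \cite{Xue}]
For every $N$, nonzero vorticities outside an explicit finite union of quadrics have at most $N^{2N}$ relative equilibria.
\end{theorem}

These quadrics contain all rational vorticities of small height when $N\ge3$, and in particular the identical ones. In the other direction, Roberts \cite{Roberts} found a continuum of five-vortex relative equilibria with one negative vorticity. For Newtonian balanced configurations, Wang and Zhao \cite{WZ} proved finiteness for any four positive masses and sufficiently small nonzero anisotropy.

The purpose of this paper is to answer the question for every $N$ and \emph{all} positive vorticities, for all but finitely many $\tau$, and to show that the answer can be negative at the remaining values.

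For $J\subset\{1,\dots,N\}$ write $\Gamma_J=\sum_{j\in J}\Gamma_j$, and assume $\Gamma_J\ne0$ for all nonempty $J$. For a partition $P$ of $\{1,\dots,N\}$, let $E_P$ be the operator on $\C^N$ which averages over the blocks:
\[
(E_Pu)_n=\frac1{\Gamma_J}\sum_{j\in J}\Gamma_ju_j\qquad(n\in J\in P).
\]
Define the finite set of \emph{resonant values}
\[
\Res=\{\tau\in\C:\ \tau^2\text{ is an eigenvalue of }E_PE_Q\text{ for some partitions }P,Q\}.
\]
For positive vorticities the $E_P$ are orthogonal projections for the product $\sum\Gamma_nu_n\bar v_n$, so that $\Res\subset[-1,1]$. Throughout, configurations are labelled. Complex solutions and nondegeneracy are defined in Section 2.

\begin{theorem}\label{Main}
Let $N\ge2$.
\begin{itemize}
\item[i.] If $\Gamma_J\neq0$ for all nonempty $J$ and $\tau\notin\Res$, there are at most $(N!)^2$ balanced configurations, real or complex.
\item[ii.] If the vorticities are positive and $\tau\notin\Res$, there are exactly $(N!)^2$ complex balanced configurations, counted with multiplicity.
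\item[iii.] If the vorticities are positive, then for all but finitely many $\tau$ every balanced configuration is nondegenerate.
\end{itemize}
\end{theorem}

In particular, any sufficiently weak nonzero strain makes the problem finite, whatever the positive vorticities are.

\begin{corollary}\label{Identical}
For every $N$, identical positive vortices have finitely many balanced configurations if $0<|\tau|<3^{-N/3}$. If $\tau$ is transcendental, then for every $N$ they have finitely many, and all are nondegenerate.
\end{corollary}

Positivity alone does not imply finiteness. For four vortices we determine exactly when it fails.

\begin{theorem}\label{Four}
Let $N=4$, let the vorticities be positive and let $\tau$ be real with $0<|\tau|<1$. There are infinitely many balanced configurations if and only if
\[
\Gamma_1=\Gamma_2=\Gamma_3=\Gamma_4\quad\text{and}\quad\tau=\pm\tfrac13 .
\]
In this case there is a closed curve of real balanced configurations, along which the shape varies. In all other cases there are at most $576$, real or complex.
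\end{theorem}

Continua of central configurations are known for potentials that are even powers of the distance \cite{Nurowski}. We know of no earlier planar continuum with positive weights and a potential that is singular at collisions.

The value $\tau=0$ is always resonant. So \emph{we do not decide the classical question}, finiteness of relative equilibria for all positive vorticities and all $N$. For the classical problem we show that Roberts' example is the first of an infinite series, so that one negative vortex can destroy finiteness among arbitrarily many identical ones.

\begin{theorem}\label{Series}
For every $k\ge1$, the $4k+1$ vorticities $(1,\dots,1,-\frac12)$ have a continuum of pairwise non-similar relative equilibria.
\end{theorem}

As in \cite{AK,Yu}, we complexify the equations and follow solutions to infinity. The new observation is that, with strain, the leading terms of an unbounded sequence of solutions form an eigenvector of some $E_PE_Q$, with eigenvalue $\tau^2$. This replaces the enumeration of diagrams and works for all $N$. At resonant values we combine it with the residue argument of Xue \cite{Xue}. No computer calculation is used.

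Section 2 fixes notation, and Section 3 gives the rules obeyed by singular sequences. Section 4 reduces the four-vortex problem to two diagrams, and Section 5 derives the constraints they impose. Finiteness is proved in Section 6 and the solutions are counted in Section 7. The continua are constructed in Section 8.

\section{Preliminaries}

\subsection{Balanced configurations}

We write $\Gamma=\sum\Gamma_n$, $L=\sum_{j<k}\Gamma_j\Gamma_k$ and $r_{jk}=|z_{jk}|$. For any vector $u$ we put $u_{jk}=u_k-u_j$. The solutions of (\ref{real}) are the critical points of
\[
H_\tau=\sum_{j<k}\Gamma_j\Gamma_k\log r_{jk}-\frac12\sum_n\Gamma_n\big((1+\tau)x_n^2+(1-\tau)y_n^2\big).
\]

\begin{remark}
For positive vorticities only elliptic streamlines are of physical interest. Indeed, rotate so that $\sigma\ge0$. A rest point of (\ref{motion}) satisfies
\[
(\Lambda-\sigma)\sum_n\Gamma_ny_n^2=\sum_{j<k}\Gamma_j\Gamma_k\,y_{jk}^2/r_{jk}^2 ,
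\]
so it is collinear unless $\sigma<\Lambda$.
\end{remark}

\subsection{Complex balanced configurations}

Following \cite{AK,Yu}, we replace $\bar z_n$ by an independent variable $w_n$:
\begin{equation}\label{complex}
w_n+\tau z_n=\sum_{j\ne n}\frac{\Gamma_j}{z_{jn}},\qquad
z_n+\tau w_n=\sum_{j\ne n}\frac{\Gamma_j}{w_{jn}},\qquad 1\le n\le N .
\end{equation}

\begin{definition}
For $\tau\in\C$, let $\A_\tau$ be the set of solutions $(z,w)\in\C^{2N}$ of (\ref{complex}) with $z_{jk}w_{jk}\neq0$ for all $j\neq k$. Its points are the \emph{complex balanced configurations}. We put $r_{jk}^2=z_{jk}w_{jk}$. A solution is \emph{nondegenerate} if the Jacobian of (\ref{complex}) is invertible there, that is, if it has multiplicity one.
\end{definition}

For real $\tau$, the solutions of (\ref{real}) are the points of $\A_\tau$ with $w=\bar z$. The system (\ref{complex}) says that $d\Phi=0$, where
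\[
\Phi=\sum_{j<k}\Gamma_j\Gamma_k\log(z_{jk}w_{jk})-\sum_n\Gamma_n\Big(z_nw_n+\frac\tau2(z_n^2+w_n^2)\Big).
\]
Since $\Phi(z,\bar z)=2H_\tau(z)$, a real solution is nondegenerate exactly when it is a nondegenerate critical point of $H_\tau$.

The system is symmetric in $z$ and $w$. Every statement below therefore has a twin with $z$ and $w$ exchanged.

\begin{lemma}
Let $(z,w)\in\A_\tau$. For every $u\in\C^N$,
\begin{equation}\label{pair}
\sum_n\Gamma_nu_n(w_n+\tau z_n)=\sum_{j<k}\Gamma_j\Gamma_k\frac{u_{jk}}{z_{jk}} ,
\end{equation}
and for all $j\ne k$,
\begin{equation}\label{diff}
z_{jk}(w_{jk}+\tau z_{jk})=\Gamma_j+\Gamma_k-\sum_{l\ne j,k}\Gamma_l\frac{z_{jk}^2}{z_{lj}z_{lk}} .
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{pair}), multiply the first equation of (\ref{complex}) by $\Gamma_nu_n$, sum over $n$, and group the two terms belonging to each pair. For (\ref{diff}), subtract the equation with index $j$ from the one with index $k$, and multiply by $z_{jk}$.
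\end{proof}

\subsection{Elimination theory}

We need two standard facts; see \cite{Mumford} and \cite[Chapter 5]{GH}.

\begin{lemma}\label{Chevalley}
The image of a constructible set under a polynomial map is constructible. It is defined over $\mathbb Q$ if the set and the map are. A Zariski dense constructible subset of $\C^d$ contains a nonempty Zariski open set. In particular, a constructible subset of $\C$ is finite or has finite complement.
\end{lemma}

\begin{lemma}\label{Conservation}
Let $p$ be an isolated zero, of multiplicity $m$, of a holomorphic map from an open subset of $\C^d$ to $\C^d$. In a sufficiently small ball about $p$, every sufficiently close holomorphic map has exactly $m$ zeros, counted with multiplicity.
\end{lemma}

\subsection{Singular sequences and ends}

\begin{definition}
A \emph{singular sequence} at $\tau$ is a sequence $(z^{(i)},w^{(i)})\in\A_{\tau_i}$, with fixed vorticities and $\tau_i\to\tau$, together with positive numbers $R_i\to\infty$ such that
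\[
(z^{(i)},w^{(i)})/R_i\longrightarrow(\hat z,\hat w)\ne(0,0).
\]
\end{definition}

Every unbounded sequence of solutions with $\tau_i\to\tau$ has a singular subsequence. We omit the index $i$ from now on.

If $\A_\tau$ is infinite, it contains an irreducible algebraic curve. Let $X$ be the compact Riemann surface obtained by normalizing the projective closure of this curve. The $z_n$ and $w_n$ are meromorphic functions on $X$. They are not all constant, and no $r_{jk}^2$ vanishes identically.

\begin{definition}
An \emph{end} is a point $p\in X$ at which some $z_n$ or $w_n$ has a pole. Let $\mu(p)$ be the largest order of these poles. The \emph{exponent} at $p$ of a nonzero meromorphic function $f$ is
\[
\nu(f)=-\ord_p(f)/\mu(p).
\]
\end{definition}

There is at least one end. If $t$ is a local coordinate at an end, then $t\to0^+$ and $R=t^{-\mu(p)}$ define a singular sequence, along which $|f|$ has the order of $R^{\nu(f)}$.

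\section{Rules of colored diagram}

\begin{definition}
Along a singular sequence, $j$ and $k$ are \emph{$z$-close} if $\hat z_j=\hat z_k$, and \emph{$w$-close} if $\hat w_j=\hat w_k$. The \emph{diagram} of the sequence is the pair $(P,Q)$ of partitions into $z$-close classes and into $w$-close classes.
\end{definition}

At an end, $\nu(z_{jk})\le1$, with strict inequality exactly when $j$ and $k$ are $z$-close.

The first rule is the strained form of the center of mass rule of \cite{AK,Yu,WZ}. It needs only that all $\Gamma_J$ be nonzero.

\begin{description}
\item[Rule I] Along a singular sequence, $E_P\hat w=-\tau\hat z$ and $E_Q\hat z=-\tau\hat w$. Consequently $\tau\in\Res$.
\end{description}

\begin{proof}
Let $u$ in (\ref{pair}) be the indicator vector of a block $J$ of $P$. Only pairs with exactly one index in $J$ contribute to the right side, so that side is $O(1/R)$. Dividing by $R$ gives
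\[
\sum_{n\in J}\Gamma_n(\hat w_n+\tau\hat z_n)=0 .
\]
Since $\hat z$ is constant on $J$, this is the first relation. The second is its twin. Hence $E_PE_Q\hat z=\tau^2\hat z$ and $E_QE_P\hat w=\tau^2\hat w$, and one of $\hat z,\hat w$ is nonzero.
\end{proof}

In the rest of this section the vorticities are positive. The next rule is a quantitative complex form of Shub's lemma \cite{Shub}.

\begin{description}
\item[Rule II] On $\A_\tau$, for all $j\neq k$,
\[
|z_{jk}|\sum_n\Gamma_n|w_n+\tau z_n|\ge\Gamma_j\Gamma_k .
\]
\end{description}

\begin{proof}
Let $\pi$ be the nearest point projection of $\C$ onto the segment $[z_j,z_k]$, and take $u_n=\pi(z_n)-z_j$ in (\ref{pair}). Projection onto a convex set is monotone, which means that $\Re(u_{lm}\bar z_{lm})\ge0$ for all $l,m$. So every term on the right of (\ref{pair}) has nonnegative real part, and the term of the pair $\{j,k\}$ equals $\Gamma_j\Gamma_k$. On the left, $|u_n|\le|z_{jk}|$.
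\end{proof}

It follows that the functions $z_{jk}$ and $w_{jk}$ on $X$ have no zeros or poles away from the ends. At an end their exponents lie in $[-1,1]$.

The remaining rules concern an end. Call $j$ and $k$ \emph{$z$-tight} if $j=k$ or $\nu(z_{jk})=-1$. By Rule II this is an equivalence relation, and its classes are contained in blocks of $P$.

\begin{description}
\item[Rule III] For every $z$-tight class $C$ we have $\sum_{n\in C}\Gamma_n(\hat w_n+\tau\hat z_n)=0$.
\end{description}

\begin{proof}
Let $u$ in (\ref{pair}) be the indicator vector of $C$. The pairs that contribute have $\nu(z_{jk})>-1$, so the right side is $o(R)$.
\end{proof}

For $\tau=0$ the next rule is due to Xue \cite{Xue}, and the proof is the same.

\begin{description}
\item[Rule IV] At every end, $\sum_{j<k}\Gamma_j\Gamma_k\,\nu(r_{jk}^2)=0$.
\end{description}

\begin{proof}
Take $u=z$ in (\ref{pair}) and $u=w$ in its twin, and add. This gives
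\[
\sum_n\Gamma_n\Big(z_nw_n+\frac\tau2(z_n^2+w_n^2)\Big)=L
\]
on $\A_\tau$. Since $d\Phi=0$ along the curve, the meromorphic form $\sum_{j<k}\Gamma_j\Gamma_k\,d\log r_{jk}^2$ vanishes on $X$. Take its residue at the end.
\end{proof}

\begin{description}
\item[Rule V] Let $\tau\ne0,\pm1$. At an end, neither of $P,Q$ refines the other, and some pair is both $z$-close and $w$-close.
\end{description}

\begin{proof}
Suppose that $P$ refines $Q$. Then $\hat w$ is constant on the blocks of $P$, so $\hat w=-\tau\hat z$ by Rule I. As $\tau\neq0$, the vector $\hat z$ is then constant on the blocks of $Q$. Hence $\hat z=-\tau\hat w=\tau^2\hat z$, and $\hat z=\hat w=0$, a contradiction. The other case is symmetric. In particular, both partitions have at least two blocks.

Now suppose that no pair is close in both senses. Then for each pair one of $\nu(z_{jk}),\nu(w_{jk})$ equals $1$, and $\nu(r_{jk}^2)\ge0$ by Rule II. By Rule IV all these exponents vanish. So any two indices in different blocks of $P$ are $w$-close. Since $P$ has at least two blocks, $Q$ has only one, a contradiction.
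\end{proof}

\section{Systematic exclusion of four-vortex diagrams}

In this section and the next, $N=4$, the vorticities are positive, $0<|\tau|<1$, and we work at an end.

\begin{proposition}\label{twodiagrams}
Up to relabelling the vortices and exchanging $z$ and $w$, the diagram is one of the following:
\[
\begin{array}{lll}
\text{Diagram I:}& P=\{123\,|\,4\},& Q=\{124\,|\,3\};\\[2pt]
\text{Diagram II:}& P=\{123\,|\,4\},& Q=\{12\,|\,34\}.
\end{array}
\]
\end{proposition}

\begin{proof}
By Rule V we may assume that $1$ and $2$ are close in both senses. Then $P$ and $Q$ are partitions of the three objects $\{1,2\}$, $3$, $4$, and neither refines the other. So they are two different members of the list $\{123\,|\,4\}$, $\{124\,|\,3\}$, $\{12\,|\,34\}$.
\end{proof}

In each diagram exactly one pair is close in both senses. We call it the \emph{short pair}.

\begin{lemma}\label{triple}
In both diagrams $\nu(z_{12})=\nu(z_{13})=\nu(z_{23})=-1$.
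\end{lemma}

\begin{proof}
Put $f=\hat w+\tau\hat z$. Then $f_1=f_2\ne f_3$, and $\Gamma_1f_1+\Gamma_2f_2+\Gamma_3f_3=0$ by Rule I. So $f_1,f_2,f_3$ are all nonzero. By Rule III none of $1,2,3$ forms a $z$-tight class by itself. Hence the three form one class.
\end{proof}

\begin{lemma}\label{angle}
If $P=\{J\,|\,J^c\}$ and $Q=\{K\,|\,K^c\}$ with $J\cap K=\emptyset$, then
\[
\tau^2=\frac{\Gamma_J\Gamma_K}{(\Gamma-\Gamma_J)(\Gamma-\Gamma_K)} .
\]
\end{lemma}

\begin{proof}
Since $\tau^2\ne1$, Rule I gives $\sum\Gamma_n\hat z_n=\sum\Gamma_n\hat w_n=0$. Thus $\hat z=\alpha(1_J-\Gamma_J/\Gamma)$ and $\hat w=\beta(1_K-\Gamma_K/\Gamma)$ with $\alpha\beta\neq0$. On the blocks $J$ and $K$, Rule I reads
\[
\beta\Gamma_K=\tau\alpha(\Gamma-\Gamma_J),\qquad \alpha\Gamma_J=\tau\beta(\Gamma-\Gamma_K).
\]
Multiply these two equations.
\end{proof}

\section{Problematic diagrams}

We use the labels of Proposition \ref{twodiagrams}.

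\subsection{Diagram I}

Lemma \ref{triple} and its twin give
\[
\nu(r_{12}^2)=-2,\qquad \nu(r_{34}^2)=2,
\]
and the other four exponents $\nu(r_{jk}^2)$ are zero. By Rule IV and Lemma \ref{angle},
\begin{equation}\label{DI}
\Gamma_1\Gamma_2=\Gamma_3\Gamma_4,\qquad
\tau^2=\frac{\Gamma_3\Gamma_4}{(\Gamma-\Gamma_3)(\Gamma-\Gamma_4)} .
\end{equation}

We need one more constraint. For $\{j,k,l,n\}=\{1,2,3,4\}$ put
\[
\kappa_{jk}=\frac{z_{jk}^2\,z_{ln}^2}{z_{lj}z_{lk}z_{nj}z_{nk}} .
\]
This function depends only on the splitting $\{jk\,|\,ln\}$. Apply (\ref{diff}) to the pair $\{1,2\}$. The left side and the term $l=4$ tend to zero, and $z_{34}^2/(z_{41}z_{42})\to1$. Therefore
\begin{equation}\label{kappa}
\kappa_{12}\longrightarrow\frac{\Gamma_1+\Gamma_2}{\Gamma_3}.
\end{equation}

\subsection{Diagram II}

The numbers $\hat z_3+\tau\hat w_3$ and $\hat z_4+\tau\hat w_4$ are different, so they are not both zero. By the twin of Rule III, $\nu(w_{34})=-1$.

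The twin of (\ref{diff}) for the pair $\{1,2\}$ gives
\[
z_{12}w_{12}+w_{12}^2\,(\tau+o(1))=\Gamma_1+\Gamma_2 .
\]
Here $z_{12}w_{12}\to0$, because $\nu(z_{12})=-1$ and $\nu(w_{12})<1$. Hence $\nu(w_{12})=0$. Together with Lemma \ref{triple} this gives
\[
\nu(r_{12}^2)=-1,\qquad \nu(r_{14}^2)=\nu(r_{24}^2)=2,
\]
and the other three exponents are zero. By Rule IV and Lemma \ref{angle},
\begin{equation}\label{DII}
\Gamma_1\Gamma_2=2\Gamma_4(\Gamma_1+\Gamma_2),\qquad
\tau^2=\frac{\Gamma_4(\Gamma_1+\Gamma_2)}{(\Gamma-\Gamma_4)(\Gamma_3+\Gamma_4)} .
\end{equation}
In particular $\Gamma_4<\min(\Gamma_1,\Gamma_2)$. Thus at an end with Diagram II some vortex is weaker than both members of the short pair, and its squared distances to both of them have poles.

\section{Finiteness results}

\subsection{Any number of vortices}

\begin{theorem}\label{finiteN}
If $\Gamma_J\ne0$ for all nonempty $J$ and $\tau\notin\Res$, then $\A_\tau$ is finite.
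\end{theorem}

\begin{proof}
By Rule I there is no singular sequence at $\tau$, so $\A_\tau$ is bounded. By Lemma \ref{Chevalley} each coordinate takes finitely many values on it.
\end{proof}

\subsection{Four vortices}

\begin{theorem}\label{finite4}
Let $N=4$, let the vorticities be positive and let $0<|\tau|<1$. If $\A_\tau$ is infinite, then the vorticities are equal and $\tau^2=1/9$.
\end{theorem}

\begin{proof}
Take a curve $X$ as in Section 2.4. In both diagrams the short pair is the only pair with $\nu(r_{jk}^2)<0$. A meromorphic function with a pole has a zero, and $r^2_{jk}$ has zeros only at ends. Hence:
\begin{itemize}
\item[$(*)$] if $r_{jk}^2$ has a pole, then $\{j,k\}$ is the short pair at some end.
\end{itemize}

\textbf{Step 1: Diagram II does not occur.}
Suppose it occurs, with the labels of (\ref{DII}). By $(*)$ there are ends with short pairs $\{1,4\}$ and $\{2,4\}$.

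Suppose one of these two ends has Diagram II. The vortex weaker than both members of its short pair must be $3$. So $\Gamma_3<\Gamma_4$, and $r_{34}^2$ has a pole. By $(*)$, the two weakest vortices $3,4$ form the short pair at some end. This is impossible: Diagram I would need $\Gamma_3\Gamma_4=\Gamma_1\Gamma_2$, and Diagram II would need a still weaker vortex.

So both ends have Diagram I, and
\[
\Gamma_1\Gamma_4=\Gamma_2\Gamma_3,\qquad \Gamma_2\Gamma_4=\Gamma_1\Gamma_3 .
\]
Then $\Gamma_1=\Gamma_2$ and $\Gamma_3=\Gamma_4$. By (\ref{DII}) the vorticities are proportional to $(4,4,1,1)$, and $\tau^2=4/9$. But (\ref{DI}), at the end with short pair $\{1,4\}$, gives
\[
\tau^2=\frac{\Gamma_2\Gamma_3}{(\Gamma-\Gamma_2)(\Gamma-\Gamma_3)}=\frac2{27},
\]
a contradiction.

\textbf{Step 2: the vorticities are equal in pairs.}
Every end now has Diagram I. Let $\{1,2\}$ be the short pair at one of them. Then $r_{34}^2$ has a pole, so $\{3,4\}$ is the short pair at another. Comparing (\ref{DI}) at these two ends gives $\Gamma_1\Gamma_2=\Gamma_3\Gamma_4$ and $\Gamma_1+\Gamma_2=\Gamma_3+\Gamma_4$. After relabelling, the vorticities are proportional to $(1,m,1,m)$ for some $m>0$.

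\textbf{Step 3: $m=1$.}
At each end one vortex forms a block of $P$ by itself; call it \emph{single}. We have $\nu(z_{jk})=1$ if $j$ or $k$ is single, and $\nu(z_{jk})=-1$ otherwise. This has two consequences.

First, the cross-ratio
\[
\zeta=\frac{z_{12}z_{34}}{z_{14}z_{23}}
\]
has no zero or pole on $X$, so it is constant. Since $z_{13}z_{24}=z_{12}z_{34}+z_{14}z_{23}$, the functions
\[
\kappa_{12}=\kappa_{34}=\frac{\zeta^2}{1+\zeta},\qquad
\kappa_{14}=\kappa_{23}=\frac1{\zeta(1+\zeta)}
\]
are constant too.

Second, let $\mu_n$ be the sum of $\mu(p)$ over the ends at which $n$ is single. Each $z_{jk}$ has as many zeros as poles, so $\mu_j+\mu_k=\mu_l+\mu_n$ for every splitting $\{jk\,|\,ln\}$. All the $\mu_n$ are therefore equal, and hence positive. So every vortex is single at some end.

Suppose $m\ne1$. By (\ref{DI}), neither $\{1,3\}$ nor $\{2,4\}$ is ever the short pair. By (\ref{kappa}), an end at which vortex $2$ is single shows that one of $\kappa_{12},\kappa_{14}$ equals $1+m$. An end at which vortex $1$ is single shows that one of them equals $1+1/m$. These values are different, so $\kappa_{12}$ and $\kappa_{14}$ are both real and greater than $1$.

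The equation $\zeta^2=\kappa_{12}(1+\zeta)$ has positive discriminant, so $\zeta$ is real. Also $\zeta^3=\kappa_{12}/\kappa_{14}>0$, so $\zeta>0$. Now $\kappa_{12}>1$ forces $\zeta>1$, while $\kappa_{14}>1$ forces $\zeta<1$. This contradiction proves $m=1$. Finally (\ref{DI}) gives $\tau^2=1/9$.
\end{proof}

\section{Upper bounds}

\subsection{The count for $\tau>1$}

We count the solutions where the problem is concave, and then continue in $\tau$. The concavity argument goes back to Stieltjes \cite[Section 6.7]{Szego}. The reality of critical points is familiar from the theory of master functions \cite{Varchenko}.

\begin{proposition}\label{concave}
If the vorticities are positive and $\tau>1$, then $\A_\tau$ consists of exactly $(N!)^2$ points, all nondegenerate.
\end{proposition}

\begin{proof}
Let $(z,w)\in\A_\tau$, and put $\xi=\Im z$, $\eta=\Im w$. Take $u=\xi$ in (\ref{pair}) and $u=\eta$ in its twin. Adding the imaginary parts gives
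\[
\sum_n\Gamma_n\big(\tau\xi_n^2+2\xi_n\eta_n+\tau\eta_n^2\big)
=-\sum_{j<k}\Gamma_j\Gamma_k\Big(\frac{\xi_{jk}^2}{|z_{jk}|^2}+\frac{\eta_{jk}^2}{|w_{jk}|^2}\Big)\le0 .
\]
The quadratic form on the left is positive definite, so $z,w\in\R^N$.

The hyperplanes $z_{jk}=0$ and $w_{jk}=0$ cut $\R^{2N}$ into $(N!)^2$ convex chambers. On each chamber $\Re\Phi$ has negative definite Hessian, and it tends to $-\infty$ at the walls and at infinity. So it has exactly one critical point there, and that point is nondegenerate.
\end{proof}

\subsection{An upper bound for all parameters}

\begin{proposition}\label{bound}
For any nonzero vorticities and any $\tau$, the set $\A_\tau$ has at most $(N!)^2$ isolated points.
\end{proposition}

\begin{proof}
Let $G$ be the set of parameters $(\Gamma_1,\dots,\Gamma_N,\tau)\in\C^{N+1}$ for which (\ref{complex}) has exactly $(N!)^2$ solutions. By Lemma \ref{Chevalley} it is constructible, and by Proposition \ref{concave} it is Zariski dense. So it contains a nonempty Zariski open set, and it is dense in the usual topology.

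If some parameter had more than $(N!)^2$ isolated solutions, then by Lemma \ref{Conservation} all nearby parameters would have more than $(N!)^2$ solutions. This contradicts the density of $G$.
\end{proof}

\subsection{Proofs of Theorem \ref{Main} and Corollary \ref{Identical}}

\begin{proof}[Proof of Theorem \ref{Main}]
Part i follows from Theorem \ref{finiteN} and Proposition \ref{bound}.

For part ii, let $\tau_0\notin\Res$. By Rule I, any sequence of solutions with $\tau_i\to\tau_0$ is bounded. By Rule II it stays away from collisions. So it has a subsequence converging to a point of the finite set $\A_{\tau_0}$. Hence, for $\tau$ near $\tau_0$, all of $\A_\tau$ lies in small balls about the points of $\A_{\tau_0}$. By Lemma \ref{Conservation}, the number of solutions counted with multiplicity is locally constant on $\C\setminus\Res$. This set is connected and contains $(1,\infty)$, where the number is $(N!)^2$.

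For part iii, let $D$ be the set of $\tau$ for which $\A_\tau$ contains a degenerate point. It is constructible, and it misses $(1,\infty)$ by Proposition \ref{concave}. So it is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Identical}]
After a dilation we may take all $\Gamma_n=1$. Then $\Res$ and $D$ are finite sets defined over $\mathbb Q$, so they consist of algebraic numbers. This proves the second statement.

For the first, note that the nonzero eigenvalues of $E_PE_Q$ are those of $BB^T$, where
\[
B=\Big(\frac{|J\cap K|}{\sqrt{|J|\,|K|}}\Big)_{J\in P,\ K\in Q}.
\]
Let $r$ be the rank of $B$. The product of the nonzero eigenvalues is the sum of the squares of the $r\times r$ minors of $B$. The numerators in $B$ are integers, and $n\le3^{n/3}$ for all integers $n\geq1$. So this product is at least
\[
\prod_{J\in P}|J|^{-1}\prod_{K\in Q}|K|^{-1}\ge3^{-2N/3}.
\]
All the eigenvalues lie in $[0,1]$, so each nonzero one is at least $3^{-2N/3}$. Thus $\Res$ contains no $\tau$ with $0<|\tau|<3^{-N/3}$.
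\end{proof}

\section{Continua}

\subsection{Four identical vortices}

\begin{proof}[Proof of Theorem \ref{Four}]
By Theorem \ref{finite4} and Proposition \ref{bound}, it remains to construct the curve. A dilation reduces the problem to $\Gamma_n=1$, and a rotation by a right angle changes the sign of $\tau$. So let $\tau=\frac13$. Then (\ref{real}) reads
\[
\tfrac43x_n+\tfrac23\ii y_n=V_n .
\]
Consider the isosceles trapezoids
\[
z_1=a+\ii b,\qquad z_2=a-\ii b,\qquad z_3=-a+\ii d,\qquad z_4=-a-\ii d,
\]
with $b,d>0$. Put $D_\pm=4a^2+(b\pm d)^2$, and assume $D_->0$. Then
\[
V_1=2a\Big(\frac1{D_-}+\frac1{D_+}\Big)
+\ii\Big[\frac1{2b}+b\Big(\frac1{D_-}+\frac1{D_+}\Big)-d\Big(\frac1{D_-}-\frac1{D_+}\Big)\Big].
\]
So the equation of vortex $1$ holds as soon as
\begin{equation}\label{two}
\frac1{D_-}+\frac1{D_+}=\frac23,\qquad \frac1{D_-}-\frac1{D_+}=\frac1{2bd}.
\end{equation}
These conditions are invariant under $(a,b,d)\mapsto(-a,d,b)$, so they also give the equation of vortex $3$. The equations of vortices $2$ and $4$ follow by complex conjugation.

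Now impose
\begin{equation}\label{curve}
bd=\frac{3\sqrt3}4,\qquad 4a^2+b^2+d^2=\frac92 .
\end{equation}
Then $D_\pm=(9\pm3\sqrt3)/2$. Hence $D_++D_-=9$, $D_+-D_-=3\sqrt3$ and $D_+D_-=27/2$, and (\ref{two}) holds.

With $\ell^2=(9-3\sqrt3)/2$, the solutions of (\ref{curve}) with $b,d>0$ form the closed curve
\[
2a=\ell\cos\theta,\qquad b-d=\ell\sin\theta,\qquad b+d=\sqrt{3\sqrt3+\ell^2\sin^2\theta}.
\]
The ratio $r_{12}/r_{34}=b/d$ is not constant on it. The curve passes through a rectangle at $\theta=0$ and through a collinear configuration at $\theta=\pi/2$.
\end{proof}

\begin{remark}
Along this curve the legs and the diagonals of the trapezoid keep their lengths, and the product of the parallel sides is constant. This is the motion of Hart's contraparallelogram linkage \cite{Hart}. The value $\tau=\frac13$ is the one for which $H_\tau$, restricted to these three-parameter trapezoids, depends only on the two quantities in (\ref{curve}).
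\end{remark}

\subsection{Relative equilibria of $4k+1$ vortices}

\begin{proof}[Proof of Theorem \ref{Series}]
Put $s_j=1$ for $1\le j\le k$ and $s_j=-1$ for $k<j\le2k$. On the set $X_1>\dots>X_{2k}$ consider
\[
F(X)=2\sum_{j<l}\log(X_j-X_l)-\sum_js_jX_j .
\]
Since $\sum s_j=0$, this function depends only on the gaps $g_j=X_j-X_{j+1}>0$, and
\[
\sum_js_jX_j=\sum_{j=1}^{2k-1}\min(j,2k-j)\,g_j .
\]
So $F$ tends to $-\infty$ when the gaps leave every compact subset of $(0,\infty)^{2k-1}$, and it attains its maximum. At a maximum,
\begin{equation}\label{line}
s_j=\sum_{l\ne j}\frac2{X_j-X_l},\qquad 1\le j\le2k .
\end{equation}
These equations are invariant under translation. There is an open interval of translates for which $X_k>0>X_{k+1}$.

For each of these translates, place vortices of strength $1$ at the $4k$ points $\pm\sqrt{X_j}$, which lie on the two coordinate axes. Place a vortex of strength $-\frac12$ at the origin. Its equation holds by symmetry. At a vortex $z_n=\pm\sqrt{X_j}$ we have $\bar z_n=s_jz_n$, and (\ref{line}) gives
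\[
\overline{V_n}=\frac1{2z_n}-\frac1{2z_n}+\sum_{l\ne j}\frac{2z_n}{X_j-X_l}=s_jz_n=\bar z_n .
\]
So (\ref{real}) holds with $\tau=0$. The ratio $|X_k/X_{k+1}|$ is a similarity invariant of the labelled configuration, and it is strictly monotone along the interval of translates.
\end{proof}

For $k=1$ this is Roberts' rhombus \cite{Roberts}. No subset of these vorticities has zero sum, so by Theorem \ref{Main} any sufficiently weak nonzero strain destroys these continua.

\section{Conclusion}

For vortices in a linear flow, Smale's finiteness question has a positive answer for every $N$ and all positive vorticities, apart from finitely many explicit values of the strain. The reason is that a sequence of solutions can become singular only when $\tau^2$ is an eigenvalue of a product of two averaging operators. At such a value the answer can be negative, already for four identical vortices.

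The classical problem is the resonant value $\tau=0$, and for positive vorticities and general $N$ it remains open. Theorems \ref{Four} and \ref{Series} show two things that a proof would have to use. It must use the absence of strain, and not only the positivity of the vorticities. It must also fail when one vortex of strength $-\frac12$ is added to arbitrarily many of strength $1$.

\end{document}
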